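\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Weak capacity and uniformization]{A short proof of the weak capacity criterion for quasisymmetric uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcap}{wcap}

\begin{document}

\begin{abstract}
We give a short proof of Lindquist's theorem that an Ahlfors regular, linearly locally connected metric $2$-sphere is quasisymmetric to $\Stwo$ exactly when weak $2$-capacity is controlled by relative distance. The proof uses neither circle packings nor triangulations of bounded valence. Instead we label the vertices of an arbitrary fine triangulation, count the triangles with three labels using the nonplanarity of $K_{3,3}$, and apply the classical uniformization theorem.
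\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of recognizing the round sphere $\Stwo$ up to quasisymmetry. Bonk and Kleiner \cite{BnK} gave criteria in terms of discrete modulus on a sequence of graph approximations. Lindquist \cite{L2} gave a criterion in terms of the weak capacity introduced in \cite{L1}, which is computed in a single infinite graph, the hyperbolic filling. Our purpose is to prove this criterion directly.

In the statement, $\varphi_2(t)$ is the supremum of the weak $2$-capacities of pairs of open sets with relative distance at least $t$. Definitions are given in Section \ref{sec prelim}.

\begin{thm}[{\cite[Theorem 1.1]{L2}}]\label{main}
Let $(Z,d,\mu)$ be Ahlfors $Q$-regular, linearly locally connected, and homeomorphic to $\Stwo$.
\begin{itemize}
\item[(i)] If $\varphi_2(t_0)<\infty$ for some $t_0>0$, then there is a quasisymmetry from $Z$ onto $\Stwo$.
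\item[(ii)] If there is such a quasisymmetry, then $\varphi_2(t)<\infty$ for every $t>0$, and $\lim_{t\to\infty}\varphi_2(t)=0$.
\end{itemize}
\end{thm}

The only earlier proof we know is the one in \cite{L2}. It first upgrades finiteness of $\varphi_2$ to decay, using binary path structures and rings in the filling. It then calls on the machinery of \cite{BnK}: triangulations of bounded valence, circle packings, $K$-approximations, the comparison of discrete and continuous modulus, and criteria for quasi-M\"obius maps. The approaches to the Bonk--Kleiner theorem in \cite{Ra,NR} require finite area, so they do not apply when $Q>2$.

We use none of these results. Apart from elementary topology and real analysis, our only input is the classical uniformization theorem: \emph{a Riemann surface homeomorphic to $\Stwo$ is conformally equivalent to $\Stwo$.}

The main simplification is in the construction of approximate uniformizing maps. We take any fine triangulation of $Z$, with no control on the valence or on the number of triangles. We label its vertices by nearby points of a net, so that each label occupies a connected set. As $K_{3,3}$ is not planar, three given labels meet in at most two triangles. We make the triangles with three labels equilateral, give all the others negligible area, and uniformize the resulting polyhedron.

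Each of these maps belongs to one level of the filling. Weak capacity, however, bounds discrete modulus only on average over the levels, and the good levels may depend on the pair of sets. In \cite{L2} the passage between levels is made by using a cross-ratio bound from one circle packing in all the finer ones. We were unable to verify that step. Its place is taken by Proposition \ref{every level}, which shows that every sufficiently deep level is good.

Several ideas come from earlier work. Uniformizing discrete approximations and passing to a limit is the scheme of \cite{Ca,BnK}, and classical uniformization of polyhedra replaces circle packing in \cite{NR}. That a bound on the moduli of annuli suffices, without decay, is known in several settings; see \cite{CFP}, \cite[Corollary 3.5]{BdK}, \cite{Mu}, and \cite[Theorem 1.1]{Nt}. Averaging a weak-type function over levels comes from \cite{BnS}, and completing a horizontal chain by two short rays comes from \cite{L1,L2}. Comparing two covers by surrounding each set of the coarser one with a ring is in the spirit of \cite{CFP}; related crossing estimates appear in \cite{Ra,OA}. We have not found the construction of Section \ref{sec poly} in the literature.

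The paper is arranged as follows. Section \ref{sec prelim} fixes definitions. In Section \ref{sec modulus} we pass from weak capacity to discrete modulus. In Section \ref{sec poly} we build the polyhedra. In Section \ref{sec unif} we prove both parts of Theorem \ref{main}.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the \emph{data}, by which we mean the filling parameter and the constants in the hypotheses in force. A quantity is \emph{bounded} if it is $\lesssim1$. In particular, such bounds never depend on a level.

\section{Preliminary definitions}\label{sec prelim}

\subsection{Metric notions}

We write $B(x,r)$ for open balls and $\overline B(x,r)$ for closed balls. The space $(Z,d,\mu)$ is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$ for $0<r\le\diam Z$. Such a space is \emph{doubling}: an $r$-separated subset of a ball of radius $tr$ has at most $C(t)$ points.

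A \emph{continuum} is a compact connected set with at least two points. For $\lambda\ge1$, the space $Z$ is \emph{$\lambda$-linearly locally connected} if, for all $x$ and $r$,
\begin{itemize}
\item[(L1)] any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$;
\item[(L2)] any two points of $Z\setminus B(x,r)$ lie in a continuum in $Z\setminus B(x,r/\lambda)$.
\end{itemize}
Throughout, $Z$ is doubling, $\lambda$-linearly locally connected, and homeomorphic to $\Stwo$. As in \cite{L2}, we rescale so that $\diam Z=1$.

We denote geodesic distance on the unit sphere $\Stwo$ by $|p-q|$, and call its balls \emph{caps}. A cap of radius $t\le\pi$ has area comparable to $t^2$. A homeomorphism $f\colon Z\to\Stwo$ is an \emph{$\eta$-quasisymmetry} if
\[
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad |f(x)-f(y)|\le\eta(t)\,|f(x)-f(z)|,
\]
where $\eta\colon(0,\infty)\to(0,\infty)$ is increasing and $\eta(t)\to0$ as $t\to0$.

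\subsection{Hyperbolic fillings and weak capacity}

Fix $s>1$ and put $r_n=s^{-n}$. Let $V_0$ consist of one point of $Z$, and for $n\ge1$ let $V_n$ be a maximal $r_n$-separated set. The balls $\overline B(v,r_n)$, $v\in V_n$, cover $Z$. For $v\in V_n$ we put $\ell(v)=n$ and $B_v=B(v,2r_n)$. We let $D_v$ be the component of $B(v,2\lambda r_n)$ containing $v$, so that $B_v\subseteq D_v$ by (L1).

The \emph{hyperbolic filling} $X$ is the graph on the disjoint union of the sets $V_n$ in which distinct $v,w$ are adjacent when $|\ell(v)-\ell(w)|\le1$ and $B_v\cap B_w\ne\emptyset$. It has bounded degree by doubling. A sequence of vertices \emph{converges} to $z\in Z$ if the levels tend to infinity and the underlying points tend to $z$.

For a nonnegative function $\tau$ on a countable set, put
\[
\norm{\tau}_{2,\infty}^2=\sup_{\alpha>0}\alpha^2\,\#\{\tau>\alpha\}.
\]

\begin{defn}
Let $A,B\subseteq Z$ be nonempty open sets with $\dist(A,B)>0$. A nonnegative function $\tau$ on the edges of $X$ is \emph{admissible} for $A,B$ if its sum is at least $1$ along every two-sided infinite path with one limit in $A$ and the other in $B$. The \emph{weak capacity} $\wcap_2(A,B)$ is the infimum of $\norm{\tau}_{2,\infty}^2$ over admissible $\tau$. We set
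\[
\Delta(A,B)=\frac{\dist(A,B)}{\min(\diam A,\diam B)},\qquad
\varphi_2(t)=\sup_{\Delta(A,B)\ge t}\wcap_2(A,B).
\]
\end{defn}

\subsection{Chains and discrete modulus}

An \emph{$n$-chain} is a sequence $v_0,\dots,v_k$ of distinct vertices in $V_n$ in which consecutive terms are adjacent. It goes \emph{from $E$} if $B_{v_0}$ meets $E$, and \emph{to $F$} if $B_{v_k}$ meets $F$. If a connected set meets $E$ and $F$ and is covered by the open balls $B_v$, $v\in W\subseteq V_n$, then $W$ contains an $n$-chain from $E$ to $F$.

For a weight $\rho\colon V_n\to[0,\infty)$ we write $\rho(W)=\sum_{v\in W}\rho(v)$. The weight is \emph{admissible} for $(E,F)$ if $\rho(W)\ge1$ for every $n$-chain $W$ from $E$ to $F$. The \emph{discrete modulus} is
\[
M_n(E,F)=\min\Big\{\sum_{v\in V_n}\rho(v)^2:\rho\text{ is admissible for }(E,F)\Big\}.
\]
The minimum exists since $V_n$ is finite and $\rho\equiv1$ is admissible.

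For $\Lambda>1$, we call the pair $(E,F)$ \emph{$\Lambda$-separated} if $E\subseteq B(x,r)$ and $F\cap B(x,\Lambda r)=\emptyset$ for some $x$ and $r$.

\section{Weak capacity and discrete modulus}\label{sec modulus}

In this section $Z$ is Ahlfors $Q$-regular, $\varphi_2(t_0)<\infty$, and $\Lambda=4t_0+3$.

\subsection{Averages over levels}

\begin{lemma}\label{average}
If $(E,F)$ is $\Lambda$-separated, then
\[
\limsup_{N\to\infty}\frac1N\sum_{m=1}^N M_m(E,F)\lesssim1.
\]
\end{lemma}

\begin{proof}
We may assume that $E$ and $F$ are nonempty. With $x,r$ as in the definition, let $A=B(x,2r)$ and $B=Z\setminus\overline B(x,(\Lambda-1)r)$. Then $\Delta(A,B)\ge t_0$, so some admissible $\tau$ has $\norm{\tau}_{2,\infty}^2\le\varphi_2(t_0)+1$. Let $\sigma(v)$ be the sum of $\tau$ over the edges at $v$. Since $X$ has bounded degree, $\norm{\sigma}_{2,\infty}\lesssim1$, so the $k$th largest value of $\sigma$ is $\lesssim k^{-1/2}$. There are $\lesssim s^{QN}$ vertices of level at most $N$. Hence
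\begin{equation}\label{sums}
\sum_{\ell(v)\le N}\sigma(v)^2\lesssim N,
\qquad
\epsilon_m:=\Big(\sum_{\ell(v)\ge m}\sigma(v)^3\Big)^{1/3}\longrightarrow0.
\end{equation}

Let $v\in V_m$. For $z\in B_v$ and $j\ge1$, let $v_j(z)$ be a point of $V_{m+j}$ nearest to $z$, with ties broken by a fixed ordering. Then $v,v_1(z),v_2(z),\dots$ is a ray in $X$ converging to $z$. If $z$ is chosen at random in $B_v$ according to $\mu$, then $v_j(z)$ equals a given $w$ with probability at most $\mu(B_w)/\mu(B_v)\lesssim s^{-Qj}$. By H\"older's inequality,
\[
\frac1{\mu(B_v)}\int_{B_v}\sum_{j\ge1}\sigma(v_j(z))\,d\mu(z)
\lesssim\sum_{j\ge1}s^{-Qj/3}\epsilon_m\lesssim\epsilon_m.
\]
Thus, for large $m$, every $v\in V_m$ begins a ray that converges to a point of $B_v$ and whose other vertices have total $\sigma$-weight at most $1/4$.

For large $m$, a ball of level $m$ that meets $E$ lies in $A$, and one that meets $F$ lies in $B$. Attaching these rays to the ends of an $m$-chain $W$ from $E$ to $F$ gives a path with limits in $A$ and $B$. Its $\tau$-length is at least $1$ and at most $\sigma(W)+1/2$. So $2\sigma|_{V_m}$ is admissible for $(E,F)$, and \eqref{sums} proves the lemma.
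\end{proof}

\subsection{Separation lemmas}

To remove the average we need two standard facts. We include their proofs.

\begin{lemma}\label{cut}
Let $\sigma,\sigma'$ be weights on $V_m$, with $\sigma'$ admissible for $(E,F)$. Then some $S\subseteq V_m$ meets every $m$-chain from $E$ to $F$ and satisfies $\sigma(S)\le\sum_{v\in V_m}\sigma(v)\sigma'(v)$.
\end{lemma}

\begin{proof}
Let $h(v)$ be the infimum of $\sigma'(W)$ over $m$-chains $W$ from $E$ that end at $v$. For $0<t\le1$ let $S_t=\{v:h(v)-\sigma'(v)<t\le h(v)\}$. A chain from $E$ to $F$ has a first vertex with $h\ge t$, and this vertex lies in $S_t$. Since $\int_0^1\sigma(S_t)\,dt\le\sum_v\sigma(v)\sigma'(v)$, some $S_t$ is as required.
\end{proof}

\begin{lemma}\label{jordan}
Let $K,K'\subseteq Z$ be disjoint compact sets containing continua $E$ and $F$, respectively. Then some Jordan curve disjoint from $K\cup K'$ separates $E$ from $F$.
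\end{lemma}

\begin{proof}
We may take $Z=\Stwo$. Choose a smooth function equal to $0$ on $K$ and $1$ on $K'$, and a regular value in $(0,1)$. Its level set is a finite union of disjoint smooth Jordan curves. A transversal path from $E$ to $F$ crosses this union an odd number of times, and hence crosses one of the curves an odd number of times. That curve separates $E$ from $F$.
\end{proof}

\subsection{A bound on every deep level}

\begin{prop}\label{every level}
If $(E,F)$ is a $\Lambda$-separated pair of continua, then $M_n(E,F)\lesssim1$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Put $R=2\lambda\Lambda r_n$, with $n$ so large that $2\lambda R<\min(\diam E,\diam F)$. For $w\in V_n$ put $F_w=Z\setminus B(w,R)$, so that $(D_w,F_w)$ is $\Lambda$-separated. For $m>n$ let $\sigma_m$ and $\sigma_{w,m}$ be minimizers for $M_m(E,F)$ and $M_m(D_w,F_w)$. A chain from $D_w$ to $F_w$, stopped at the first ball meeting $F_w$, uses only balls that meet $B(w,R)$. By minimality, $\sigma_{w,m}$ therefore vanishes outside $B(w,2R)$. Define a weight on $V_n$ by
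\[
\rho_m(w)=\sum_{v\in V_m}\sigma_m(v)\sigma_{w,m}(v).
\]

We claim that $\rho_m$ is admissible for $(E,F)$. By Lemma \ref{cut} there are sets $S_w\subseteq V_m$ with $\sigma_m(S_w)\le\rho_m(w)$ that meet every $m$-chain from $D_w$ to $F_w$. Let $W$ be an $n$-chain from $E$ to $F$, and let $S=\bigcup_{w\in W}S_w$. It suffices to show that $S$ contains an $m$-chain from $E$ to $F$, since then $\rho_m(W)\ge\sigma_m(S)\ge1$.

Suppose it does not. Let $S'$ be the set of last vertices of chains in $S$ from $E$. The compact sets
\[
E\cup\bigcup_{v\in S'}\overline B(v,r_m)
\qquad\text{and}\qquad
F\cup\bigcup_{v\in S\setminus S'}\overline B(v,r_m)
\]
are then disjoint. Lemma \ref{jordan} gives a Jordan curve $J$ that avoids them and separates $E$ from $F$. The connected set $\bigcup_{w\in W}D_w$ meets $E$ and $F$, so $J$ meets $D_w$ for some $w\in W$. The vertices $v\in V_m$ with $\dist(v,J)\le r_m$ lie outside $S_w$, and their balls cover $J$. So $J$ cannot also meet $F_w$; that is, $J\subseteq B(w,R)$. But $E$ and $F$ both contain points outside $B(w,\lambda R)$, and (L2) joins these points by a continuum avoiding $J$. This contradiction proves the claim.

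The average $\rho=\frac1N\sum_{m=n+1}^{n+N}\rho_m$ is admissible as well. By the Cauchy--Schwarz inequality in the pair $(m,v)$,
\[
\rho(w)^2\le\Big(\frac1N\sum_{m=n+1}^{n+N}M_m(D_w,F_w)\Big)
\Big(\frac1N\sum_{m=n+1}^{n+N}\ \sum_{v\in V_m\cap B(w,2R)}\sigma_m(v)^2\Big).
\]
The balls $B(w,2R)$, $w\in V_n$, have bounded overlap. Summing over $w$ gives
\[
M_n(E,F)\lesssim\Big(\max_{w\in V_n}\frac1N\sum_{m=n+1}^{n+N}M_m(D_w,F_w)\Big)
\Big(\frac1N\sum_{m=n+1}^{n+N}M_m(E,F)\Big).
\]
Now let $N\to\infty$ with $n$ fixed. As $V_n$ is finite, Lemma \ref{average} bounds both factors.
\end{proof}

\section{Labels and polyhedral structures}\label{sec poly}

This section uses only doubling and (L1). Fix $n\ge1$ and write $r=r_n$. Choose a finite simplicial triangulation of $Z$ whose closed triangles have diameter less than $r$ and whose vertices include $V_n$. To get one, transport a fine triangulation of $\Stwo$ by any homeomorphism and subdivide at the points of $V_n$. We call its vertices \emph{nodes}, to distinguish them from the vertices of $X$.

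\subsection{Labels}

\begin{lemma}\label{labels}
There are a constant $\kappa\lesssim1$ and a labelling $p\mapsto c(p)\in V_n$ of the nodes with the following properties.
\begin{itemize}
\item[(i)] If $p$ is a corner of a triangle containing $z$, then $d(z,c(p))<\kappa r$.
\item[(ii)] Any three distinct labels occur together on at most two triangles.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\in V_n$, let $G_w$ be the graph formed by the sides of the triangles that meet $D_w$. It is connected, contains $w$, and lies in $B(w,3\lambda r)$. Every node belongs to some $G_w$. By doubling, each $G_w$ meets a bounded number of the others. So we can split $V_n$ greedily into $k\lesssim1$ families, within each of which the graphs $G_w$ are disjoint.

Begin by giving each $w\in V_n$ the label $w$, and then treat the families in turn. For each $w$ in the current family, as long as $G_w$ has an unlabelled node, choose an edge of $G_w$ with exactly one labelled end and copy that label to the other end. After $k$ rounds all nodes are labelled, and the nodes with a given label span a connected subgraph.

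By disjointness, a label copied within $G_w$ during a round was already present in $G_w$ before that round. So each round increases the largest value of $d(p,c(p))$ by at most $6\lambda r$. This gives (i) with $\kappa=6\lambda k+1$.

Suppose three triangles carry the same three distinct labels. Put a new vertex inside each of them and join it to the three corners. Contract to a point a spanning tree of each of the three label classes. The result is a planar graph containing $K_{3,3}$, which is impossible. This proves (ii).
\end{proof}

\subsection{Uniformization on one level}

\begin{prop}\label{one level}
There are a constant $L\lesssim1$ and a homeomorphism $f_n\colon Z\to\Stwo$ with the following property. Suppose that $\dist(E,F)>2Lr_n$, that $q\in\Stwo$ and $0<a<b\le1$, and that every circle about $q$ with radius in $(a,b)$ meets both $f_n(E)$ and $f_n(F)$. Then
\[
\log(b/a)\lesssim M_n(E,F).
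\]
Moreover, $f_n$ may be chosen to send any three distinct points of $Z$ to any three distinct points of $\Stwo$.
\end{prop}

\begin{proof}
Take the labelling from Lemma \ref{labels}, and let $\epsilon$ be the reciprocal of the number of triangles. Give an edge length $1$ if its ends have different labels, and length $\epsilon$ otherwise. Each triangle then has side lengths
\[
(1,1,1),\qquad(1,1,\epsilon),\qquad\text{or}\qquad(\epsilon,\epsilon,\epsilon),
\]
according as it carries three, two, or one label. Gluing Euclidean triangles with these sides makes $Z$ a polyhedral surface. The triangles with fewer than three labels have area at most $\epsilon$ each, and so have total area at most $1$.

This surface is a Riemann surface in the usual way. The charts are orientation preserving local isometries away from the nodes, and $\zeta\mapsto\zeta^{2\pi/\theta}$ at a node of total angle $\theta$. Let $f_n$ be a conformal map onto $\Stwo$. Composing with a M\"obius transformation gives the normalization.

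For $v\in V_n$, let $\psi_v$ be affine on each triangle, equal to $1$ at the nodes $p$ with $d(c(p),v)<(\kappa+2)r$, and equal to $0$ at the other nodes. Put $L=2\kappa+2$. By Lemma \ref{labels}(i), $\psi_v=1$ on $B_v$. Also, a triangle on which $\psi_v\not\equiv0$ lies in $B(v,Lr)$ and has its labels in $B(v,(L+\kappa)r)$. By doubling and Lemma \ref{labels}(ii), only a bounded number of such triangles have three labels. Hence the support of $\psi_v$ has bounded polyhedral area.

If $\psi_v$ is not constant on a triangle, then its value at one corner differs from its common value at the other two. The label of that corner differs from the other labels, so both sides at that corner have length $1$. The altitude from that corner is then at least $\sqrt3/2$, and $|\nabla\psi_v|\le2/\sqrt3$. Thus $\psi_v$ has bounded Dirichlet integral. The function $u_v=\psi_v\circ f_n^{-1}$ is locally Lipschitz off a finite set, and by conformal invariance $\int_{\Stwo}|\nabla u_v|^2\lesssim1$.

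Let $\rho$ be a minimizer for $M_n(E,F)$, and put $g=\sum_{v\in V_n}\rho(v)|\nabla u_v|$. The balls $B(v,Lr)$ have bounded overlap, so $\int_{\Stwo}g^2\lesssim M_n(E,F)$.

Let $C_t$ be the circle about $q$ of radius $t\in(a,b)$. The curve $f_n^{-1}(C_t)$ meets $E$ and $F$, so the vertices $v\in V_n$ whose balls meet it contain a chain $W$ from $E$ to $F$. The curve has diameter greater than $2Lr$, so for $v\in W$ the function $u_v$ takes both values $0$ and $1$ on $C_t$. Therefore $\int_{C_t}g\ge\rho(W)\ge1$ for almost every $t\in(a,b)$. Since $C_t$ has length at most $2\pi t$, the Cauchy--Schwarz inequality gives
\[
\int_{\Stwo}g^2\ge\int_a^b\Big(\int_{C_t}g^2\Big)dt\ge\int_a^b\frac{dt}{2\pi t}=\frac{\log(b/a)}{2\pi}.\qedhere
\]
\end{proof}

\section{Quasisymmetric uniformization}\label{sec unif}

\subsection*{A three-point condition}

We first show that it suffices to control a single small ratio of distances. This is why no decay of $\varphi_2$ is needed. The lemma is a variant of the standard passage from weak quasisymmetry to quasisymmetry \cite[Theorem 10.19]{He}. It assumes neither continuity nor injectivity.

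\begin{lemma}\label{three point}
Let $0<\delta<1\le H$, and let $f\colon Z\to\Stwo$ be a nonconstant map such that
\begin{equation}\label{weak}
d(x,y)\le\delta\,d(x,z)\quad\Longrightarrow\quad|f(x)-f(y)|\le H|f(x)-f(z)|.
\end{equation}
Then $f$ is a quasisymmetry onto $\Stwo$.
\end{lemma}

\begin{proof}
We write $x'$ for $f(x)$. We first find, for each $t\ge1$, a constant $H_t\ge1$ such that
\begin{equation}\label{large}
d(x,y)\le t\,d(x,z)\quad\Longrightarrow\quad|x'-y'|\le H_t|x'-z'|.
\end{equation}
Let $R=d(x,z)>0$. By (L1) there is a sequence $y=y_0,\dots,y_k=x$ in $B(x,2\lambda tR)$ with steps of length at most $\delta^2R/2$. In a shortest such sequence the terms of even index are $\delta^2R/2$-separated. So $k$ is bounded in terms of $t$, $\delta$, and the data. Let $j$ be the first index with $d(y_j,x)\le\delta R$. For $1\le i\le j$ we have $d(y_i,x)\ge\delta R/2$, and hence $d(y_i,y_{i-1})\le\delta\,d(y_i,x)$. By \eqref{weak},
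\[
|y_{i-1}'-x'|\le(1+H)|y_i'-x'|\quad(1\le i\le j),\qquad |y_j'-x'|\le H|z'-x'|.
\]
These inequalities give \eqref{large}. In particular $f$ is injective, since $x'=z'$ with $x\ne z$ would make $f$ constant.

Now let $k\ge1$ and $0<d(x,y)\le2^{-k}d(x,z)$. As $Z$ is connected, there are points $z_0,\dots,z_k$ with $d(x,z_j)=2^{-j}d(x,z)$. For $i<j$ we have $d(x,y)\le d(x,z_j)\le d(z_i,z_j)$, so
\[
|x'-y'|\le H_1|x'-z_j'|\le H_1^2|z_i'-z_j'|.
\]
Thus the $k+1$ open caps of radius $|x'-y'|/(2H_1^2)$ about the points $z_j'$ are disjoint. By \eqref{large} they lie in the cap of radius $2H_1|x'-z'|$ about $x'$. Comparing areas gives
\[
|x'-y'|\lesssim H_1^3k^{-1/2}|x'-z'|.
\]
Together with \eqref{large}, this gives the quasisymmetry inequality for some $\eta$ with $\eta(t)\to0$ as $t\to0$. In particular $f$ is continuous. A continuous injection between $2$-spheres is a homeomorphism, by compactness and invariance of domain.
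\end{proof}

\subsection*{Proof of uniformization}

\begin{proof}[Proof of Theorem \ref{main}{\normalfont(i)}]
Since $Z$ is connected and has diameter $1$, it contains points $p_1,p_2,p_3$ with mutual distances at least $1/2$. Normalize the maps $f_n$ of Proposition \ref{one level} to send them to three fixed, equally spaced points of the equator. Let $\Lambda$ be as in Section \ref{sec modulus}, and put $\delta=1/(8\lambda^2\Lambda)$.

Fix $x,y,z$ with $0<d(x,y)\le\delta R$, where $R=d(x,z)\le1$. By (L1), the points $x$ and $y$ lie in a continuum $E\subseteq B(x,2\lambda\delta R)$. At least two of the points $p_i$ lie outside $B(x,R/4)$. By (L2), these two points and $z$ lie in a continuum $F$ disjoint from $B(x,R/(4\lambda))$. The pair $(E,F)$ is $\Lambda$-separated. For all large $n$, therefore, $\dist(E,F)>2Lr_n$, and $M_n(E,F)\lesssim1$ by Proposition \ref{every level}.

For such $n$, put $q=f_n(x)$, $a=|q-f_n(z)|$, and $b=|q-f_n(y)|/\pi\le1$. The continuum $f_n(E)$ contains $q$ and a point at distance at least $b$ from $q$. The continuum $f_n(F)$ contains a point at distance $a$ from $q$. Having diameter at least $2\pi/3$, it also contains a point at distance at least $1$ from $q$. So either $b\le a$, or Proposition \ref{one level} applies and gives $\log(b/a)\lesssim1$. In both cases
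\[
|f_n(x)-f_n(y)|\le H|f_n(x)-f_n(z)|,
\]
where $H\ge1$ depends only on the data.

Let $f$ be a cluster point of $(f_n)$ in the compact product space $(\Stwo)^Z$. For each fixed triple the last inequality is a closed condition that holds for all large $n$. Hence $f$ satisfies \eqref{weak}. The points $f(p_i)$ are distinct, so Lemma \ref{three point} shows that $f$ is a quasisymmetry onto $\Stwo$.
\end{proof}

\begin{remark}
Weak capacity entered only through the conclusion of Proposition \ref{every level}. If $Q=2$, that conclusion holds with $\Lambda=3$ and no further hypothesis: put the weight $4r_n/r$ on the $\lesssim(r/r_n)^2$ vertices of $V_n$ whose balls meet $B(x,2r)$. So Section \ref{sec poly} and the argument above also prove the theorem of Bonk and Kleiner \cite[Theorem 1.1]{BnK} that an Ahlfors $2$-regular, linearly locally connected metric $2$-sphere is quasisymmetric to $\Stwo$.
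\end{remark}

\subsection*{Proof of the converse}

Let $f\colon Z\to\Stwo$ be an $\eta$-quasisymmetry. The data now include $\eta$. For a vertex $v$ of $X$ put $\omega(v)=\diam f(B_v)$. We pull back the usual logarithmic cutoff, and estimate its weak norm by the following count.

\begin{lemma}\label{count}
If $v$ and $w$ are adjacent, then $\omega(w)\lesssim\omega(v)$. If $\Omega$ is a closed cap of radius $R$ and $\beta>0$, then
\[
\#\{v:f(B_v)\subseteq\Omega,\ \omega(v)\ge\beta\}\lesssim(R/\beta)^2.
\]
\end{lemma}

\begin{proof}
Suppose $x\in B_v\cap B_w$. By connectedness some point is at distance $r_{\ell(v)}/2$ from $v$, so there is $z\in B_v$ with $d(x,z)\ge r_{\ell(v)}/4$. Every $y\in B_w$ has $d(x,y)\le4r_{\ell(w)}$. Therefore
\begin{equation}\label{sizes}
\omega(w)\le2\eta\big(16s^{\ell(v)-\ell(w)}\big)\,\omega(v),
\end{equation}
which gives the first assertion.

By \eqref{sizes}, intersecting balls with $\omega\in[\beta,2\beta)$ have levels within a bounded distance of each other. So the balls with $\omega\in[\beta,2\beta)$ have bounded overlap. For $z\notin B_v$, quasisymmetry gives $\omega(v)\le2\eta(1)|f(z)-f(v)|$. Hence $f(B_v)$ contains an open cap of radius $\omega(v)/(2\eta(1))$. Comparing areas, $\lesssim(R/\beta)^2$ vertices have $f(B_v)\subseteq\Omega$ and $\omega(v)\in[\beta,2\beta)$. Apply this to $\beta,2\beta,4\beta,\dots$ and sum.
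\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\normalfont(ii)}]
Let $A,B$ be open with $\Delta(A,B)\ge t$ and, say, $\diam A\le\diam B$. Put
\[
a=\diam f(A),\qquad T=\log\Big(1+\frac1{2\eta(1/t)}\Big).
\]
For $x,y\in A$ and $z\in B$ we have $d(x,y)\le d(x,z)/t$, so $a\le2\eta(1/t)|f(x)-f(z)|$. Thus $a+\dist(f(A),f(B))\ge ae^T$. For vertices $v$ and edges $vw$ of $X$ define
\begin{gather*}
h(v)=a+\dist(f(v),f(A))+\omega(v),\\
u(v)=\min\Big(1,\frac1T\log\frac{h(v)}a\Big),\qquad\tau(vw)=|u(v)-u(w)|.
\end{gather*}
Along a path converging to a point of $A$ we have $u\to0$, and along one converging to a point of $B$ we have $u\to1$. So $\tau$ is admissible for $A,B$.

Suppose $\tau(vw)>\alpha>0$, with $h(v)\le h(w)$. Then $u(v)<1$, so $ae^j\le h(v)<ae^{j+1}$ for an integer $j\in[0,T]$. Since $|f(v)-f(w)|\le\omega(v)+\omega(w)$, we have $h(w)-h(v)\le2\omega(w)\lesssim\omega(v)$. Hence
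\[
\alpha<\frac{h(w)-h(v)}{T\,h(v)}\lesssim\frac{\omega(v)}{Tae^j}.
\]
Moreover, $f(B_v)$ lies in the cap of radius $ae^{j+1}$ about a fixed point of $f(A)$. By Lemma \ref{count} there are $\lesssim(\alpha T)^{-2}$ such vertices $v$ for each $j$. As $X$ has bounded degree, $\#\{\tau>\alpha\}\lesssim(1+T)(\alpha T)^{-2}$. We conclude that
\[
\varphi_2(t)\lesssim\frac1T+\frac1{T^2}.
\]
This is finite for every $t>0$. As $t\to\infty$ we have $T\to\infty$, and so $\varphi_2(t)\to0$.
\end{proof}

\end{document}
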